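\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ri}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Spectrum of the Maxwell Equations for a Non-Flat Interface between Dispersive Media: Extremality of the Plane and Plasmons without Cut-Off}
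\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper studies surface plasmons for the full time-harmonic Maxwell equations in $\R^3$ at an interface of arbitrary shape between a lossless metal and a dielectric. The metal lies in a half-space and is periodic or translation invariant in at least one direction. We prove a sharp inequality: at every non-zero wave vector in the first Brillouin zone, the plane is the unique interface which maximizes the bottom of the plasmon spectrum. No smallness, symmetry or graph condition is imposed. As a consequence, every non-flat periodic $C^1$ surface of a Drude metal carries a plasmon strictly below the dispersion curve of the plane. Moreover, every $C^1$ groove, ridge or wire guides a plasmon whenever the permittivities satisfy $\eps_-<-\eps_+<0$, and the number of guided modes is at least the number of components of the metal. Hence these waveguides have no cut-off. Corners are allowed under a condition on the contrast. The main tool is a first order differential operator which replaces the gradient and whose symbol satisfies an exact positivity identity.
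\end{abstract}

\section{Introduction to the problem}

This work concerns the eigenvalues of the time-harmonic Maxwell pencil for two homogeneous dispersive media separated by an interface of arbitrary shape. When one medium is a metal and the other a dielectric, the eigenfunctions are surface plasmons, i.e.\ waves which travel along the interface and decay away from it. For a plane they are given by an explicit formula. The interfaces used in applications, however, are gratings, arrays of bumps or holes, grooves, ridges and wires. For these the basic questions are whether a plasmon exists and where its frequency lies. We show that for lossless media there is an answer which does not depend on the shape: any deviation from the plane lowers the bottom of the spectrum.

For a flat interface the spectrum of the pencil was determined in \cite{BDPW}, where the three-dimensional problem, inhomogeneous media and non-flat interfaces are named as open directions. The first two are taken up in \cite{DPSW}, still for a flat interface. The self-adjoint theory for a Drude half-space or slab is developed in \cite{CHJ,CJ}. For curved interfaces the known results concern mainly the Fredholm property and the essential spectrum \cite{CDS,BCC14,NS,HP}, the quasistatic problem \cite{Grieser}, and small particles \cite{ARYZ}. The essential spectrum of inhomogeneous dissipative models is studied in \cite{FM}.

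General existence theorems for guided modes are available when the permittivity is positive, see \cite{BB,LAJ} for optical fibres and \cite{BS} for gratings. Trapped modes in perfectly conducting waveguides are studied in \cite{BCOZ,BCF}. For scalar operators, binding by geometry is a classical effect \cite{GJ,EI}. These results do not apply to a penetrable metal. Here the permittivity changes sign, so that the Maxwell form is not semibounded, and a guided mode has to lie below the plasmon of the surrounding plane, not merely below the light line.

In the physics literature non-flat metal surfaces are treated numerically or by perturbation theory, see \cite{BPKS,KM} for periodic surfaces, \cite{NM,Moreno} for grooves and \cite{DVL,BK} for weak curvature. To first order, curvature acts as an attractive potential where the metal is convex and as a repulsive one where it is concave. A groove or a ridge has total curvature zero, so this potential has mean zero. The simulations in \cite{Moreno} report a cut-off wavelength for each of the modes found in a groove of finite depth. We are not aware of an earlier theorem which compares the plasmon of a general interface with the flat one, or which provides a guided plasmon for a general cross-section.

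Let us describe the problem. With the permeability normalized to one, the electric field satisfies
\begin{equation}\label{E:Maxw}
\nabla\times\nabla\times E-\omega^2\eps(x,\omega)E=0,\qquad \nabla\cdot(\eps E)=0\qquad\text{in }\R^3,
\end{equation}
where $\eps=\eps_+(\omega)$ in the dielectric and $\eps=\eps_-(\omega)$ in the metal. Suppose that $\omega>0$ and $\eps_-(\omega)<0<\eps_+(\omega)$. By \cite[Theorem 1]{BDPW}, the plane $x_1=0$ carries a plasmon $e^{\ri kx_2}u(x_1)$ exactly when
\begin{equation}\label{E:flat}
k^2(\eps_+(\omega)+\eps_-(\omega))=\omega^2\eps_+(\omega)\eps_-(\omega).
\end{equation}

We assume that the structure is invariant under a closed group $G\subset\{0\}\times\R^2$ of translations. We work on the quotient $X:=\R^3/G=\R\times Y$ and identify functions on $X$ with $G$-invariant functions on $\R^3$. Two cases are treated simultaneously.
\begin{itemize}
\item[(S)] \textbf{Periodic surfaces:} $Y$ is compact. This includes doubly periodic structures with any lattice, and gratings with any direction of propagation.
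\item[(W)] \textbf{Waveguides:} $G=\R e_2$ (straight waveguide) or $G=\ell\Z e_2$ with $\ell>0$ (periodic waveguide). Here $x_3$ ranges over $\R$.
\end{itemize}
We look for solutions of \eqref{E:Maxw} of the form
\[
E(x)=e^{\ri kx_2}u(x),\qquad u\in L^2(X,\C^3).
\]
They are localized in $x_1$ in case (S), and in both $x_1$ and $x_3$ in case (W). The Fourier variable $\zeta$ on $X$ ranges over $G^*:=\{\zeta\in\R^3:\zeta\cdot g\in2\pi\Z\ \forall g\in G\}$, and we write $\xi:=\zeta+ke_2$. Throughout, $ke_2$ is a non-zero point of the closed first Brillouin zone, i.e.
\begin{equation}\label{E:BZ}
k>0,\qquad \xi_2^2+\xi_3^2\ge k^2\quad\text{for all }\zeta\in G^*.
\end{equation}
In case (S) every non-trivial Bloch condition takes this form after a rotation about the $x_1$-axis. For a periodic waveguide \eqref{E:BZ} means $0<k\le\pi/\ell$, and for a straight one it allows every $k>0$.

The paper has the following structure. Section \ref{S:pencil} introduces the pencil and its min-max values, and Section \ref{S:main} states the results. The comparison with the flat interface is proved in Section \ref{S:comp}. In Section \ref{S:evals} we derive the existence of eigenvalues from it. Section \ref{S:concl} discusses the limits of the results.

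\section{Spectrum of the Operator Pencil}\label{S:pencil}

The dielectric occupies $X_+\subset X$ and the metal $X_-\subset X$. Our standing assumption is the following.
\begin{itemize}
\item[(A1)] $X_\pm$ are disjoint non-empty open sets with a common boundary $\Gamma$ of measure zero, $X=X_+\cup\Gamma\cup X_-$, and $X_-\subset\{x_1<h\}$ for some $h\in\R$.
\end{itemize}
The structure is called \textbf{flat} if $X_-=\{x_1<h\}$ for some $h$, and \textbf{layered} if $X_-=I\times Y$ for some $I\subset\R$.

We denote by $\chi$ the indicator function of $X_+$, by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $L^2(X)$, and by $\|\cdot\|_\pm$ the norm of $L^2(X_\pm)$. Functions on $X_+$ are extended by zero. We set
\[
\nabla_k:=\nabla+\ri ke_2,\qquad \Delta_k:=\nabla_k\cdot\nabla_k,\qquad A:=\nabla_k\times\nabla_k\times.
\]
The symbol of $\nabla_k$ is $\ri\xi$. By \eqref{E:BZ} we have $\|\nabla_kv\|\ge k\|v\|$, so $\|\nabla_k\cdot\|$ is an equivalent norm on $H^1(X)$. The operator $A$ is self-adjoint on $D(A):=\{u\in L^2(X,\C^3):Au\in L^2\}$, and $\nabla_k\times u\in L^2$ for $u\in D(A)$.

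Let $W:=\omega^2\eps$ and $W_\pm:=\omega^2\eps_\pm$. Following \cite{BDPW}, the \textbf{pencil} $\cL_k$ consists of the operators
\[
L_k(\omega;\lambda):=A-\lambda W:\ \cD_{k,\omega}\to\cR_k,
\]
where
\[
\cD_{k,\omega}:=\{u\in D(A):\nabla_k\cdot(\eps u)=0\},\qquad \cR_k:=\{f\in L^2(X,\C^3):\nabla_k\cdot f=0\}.
\]
A frequency $\omega$ is an \textbf{eigenvalue} of $\cL_k$ if $L_k(\omega;1)$ has a non-trivial kernel, whose dimension we call the multiplicity. It belongs to the \textbf{discrete spectrum} $\sigma_d(\cL_k)$ if, in addition, $\lambda=1$ has finite algebraic multiplicity and $L_k(\omega;\lambda)$ is boundedly invertible for all $\lambda\ne1$ close to $1$.

Suppose now that $W_+>0$ and $W_-=-m^2$ with $m>0$. Then the eigenvalue equation reads $Au+m^2(1-\chi)u=W_+\chi u$. Regarding $W_+$ as the spectral parameter, we are led to the \textbf{min-max values}
\begin{equation}\label{E:Lambda}
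\Lambda_j(k,m):=\inf_{\substack{U\subset\cU\\ \dim U=j}}\ \sup_{u\in U\setminus\{0\}}\frac{\|\nabla_k\times u\|^2+m^2\|u\|_-^2}{\|u\|_+^2},\qquad j\in\N,
\end{equation}
where
\[
\cU:=\{u\in L^2(X,\C^3):\nabla_k\times u\in L^2(X,\C^3),\ \nabla_k\cdot u=0\text{ in }X_+\}
\]
and the quotient is $+\infty$ if the denominator vanishes. In these variables the flat dispersion relation \eqref{E:flat} is
\[
W_+=\Lambda_\flat(k,m):=\frac{k^2m^2}{k^2+m^2}.
\]

\section{Main Results}\label{S:main}

We begin with the idea behind the results. An upper bound for \eqref{E:Lambda} requires a test field which is divergence free in the dielectric and adapted to an arbitrary interface. The estimate must lose nothing when the interface is flat. Instead of deforming the flat plasmon, we construct a first order operator $Q$ with constant coefficients, mapping scalar functions to vector fields, which has three properties. First, in a dual form of \eqref{E:Lambda}, \emph{every} field $Q\phi$ has a Rayleigh quotient not larger than that of the flat plasmon. Second, $-\nabla_k\cdot Q$ is a positive elliptic operator. Third, $Q$ annihilates an exponential which decays as $x_1\to-\infty$.

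We let $\phi$ be equal to this exponential in the metal and solve the Dirichlet problem $\nabla_k\cdot Q\phi=0$ in the dielectric. Then $Q\phi$ is an admissible test field. The shape enters only through a scalar problem which is always solvable, and each separate piece of metal yields its own test field.

\subsection{Comparison with the Flat Interface}

\begin{mainthm}[Extremality of the plane]\label{T:main}
Assume \eqref{E:BZ} and (A1), and let $m>0$. Suppose that $X_-$ is the union of $J\ge1$ non-empty open sets $K_1,\dots,K_J$ with mutually positive distances.

\noindent\textbf{Inequality}:
\begin{equation}\label{E:main}
\Lambda_J(k,m)\le\frac{k^2m^2}{k^2+m^2}.
\end{equation}
\textbf{Strictness}: If the structure is not layered, then the inequality in \eqref{E:main} is strict.

\smallskip
\noindent\textbf{Rigidity}: $\Lambda_1(k,m)=\Lambda_\flat(k,m)$ holds if and only if the structure is flat.
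\end{mainthm}

The choice $J=1$ is always possible. Apart from (A1), the theorem needs no regularity of $\Gamma$ and no condition at infinity.

\subsection{Eigenvalues of the Pencil}

To obtain eigenvalues we have to control the essential spectrum. For this we assume the following.
\begin{itemize}
\item[(A2)] Outside a compact subset of $X$, the set $X_-$ coincides with $X_-^0$, where either $X_-^0=\{x_1<0\}$ (a structure \textbf{with substrate}) or $X_-^0=\emptyset$. Near each point of $\Gamma$ we have $X_\pm=\{\pm(y_d-g(y'))>0\}$ in suitable orthogonal coordinates $(y',y_d)$ on $X$, with a Lipschitz function $g$.
\end{itemize}
Let $M_\Gamma$ be the infimum of all $M$ such that these functions $g$ can be chosen with Lipschitz constant at most $M$, and put
\[
\kappa:=\Big(M_\Gamma+\sqrt{1+M_\Gamma^2}\Big)^2.
\]
In particular, $\kappa=1$ if $\Gamma$ is of class $C^1$.

Under (A2) the metal has finitely many connected components, at mutually positive distances. Whenever (A2) is assumed, $J$ denotes their number. We call a component $K$ \textbf{conducting} if $\nabla_k\varphi=0$ has no non-trivial solution on $K$, i.e.\ if $e^{-\ri kx_2}$ has no single-valued branch there. Let $J_c$ be the number of conducting components. The substrate, a layer, and every component of a straight waveguide are conducting. A component which represents an array of isolated particles is not.

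\begin{mainthm}[Fixed wavenumber]\label{T:k}
Assume \eqref{E:BZ}, (A1) and (A2), and let $\omega_k>0$ solve \eqref{E:flat}. Suppose that $\eps_\pm$ are real and continuous on $(0,\omega_k]$ and that
\begin{equation}\label{E:media}
\eps_-<-\kappa\eps_+<0\ \text{ on }(0,\omega_k],\qquad \lim_{\omega\to0+}W_+(\omega)=0,\qquad \limsup_{\omega\to0+}W_-(\omega)<0.
\end{equation}
If the structure is not layered, then $\sigma_d(\cL_k)\cap(0,\omega_k)$ contains at least $J_c$ eigenvalues, counted with multiplicity. If it is layered but not flat, this set contains at least one. In particular, for every non-flat structure with substrate,
\[
\sigma_d(\cL_k)\cap(0,\omega_k)\ne\emptyset.
\]
\end{mainthm}

For straight waveguides we can fix the frequency instead. The way in which $\eps_\pm$ depend on $\omega$ is then irrelevant.

\begin{mainthm}[Fixed frequency; absence of a cut-off]\label{T:omega}
Consider a non-flat straight waveguide satisfying (A1) and (A2). Let $\omega>0$ be such that $\eps_-(\omega)<-\kappa\eps_+(\omega)<0$, and let
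\[
k_{\rm sp}:=\omega\sqrt{\frac{\eps_+(\omega)\eps_-(\omega)}{\eps_+(\omega)+\eps_-(\omega)}}
\]
be the wavenumber of the flat plasmon. Then there are $k_1,\dots,k_J>k_{\rm sp}$ with $\omega\in\sigma_d(\cL_{k_j})$ for all $j$. The multiplicity of $\omega$ as an eigenvalue of $\cL_{k_j}$ is at least the number of times $k_j$ occurs in this list.
\end{mainthm}

For the Drude model the assumptions on the media hold automatically, and the eigenvalues survive in the non-self-adjoint problem with weak absorption.

\begin{corollary}[Drude metal]\label{C:Drude}
Assume \eqref{E:BZ}, (A1) and (A2) with $\Gamma$ of class $C^1$. Let $\eps_+>0$ be constant and
\[
\eps_-(\omega)=1-\frac{c_D}{\omega^2+\ri\gamma\omega},\qquad c_D>0,\quad\gamma\ge0.
\]
For $\gamma=0$ equation \eqref{E:flat} has exactly one solution $\omega_k$ in $(0,\sqrt{c_D/(1+\eps_+)})$, and Theorem \ref{T:k} applies. Every complex neighbourhood of an eigenvalue provided by Theorem \ref{T:k} contains an eigenvalue of $\cL_k$ for all sufficiently small $\gamma>0$.
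\end{corollary}

\begin{remark}
For a $C^1$ interface the condition in Theorem \ref{T:omega} is $\eps_-<-\eps_+<0$. This is precisely the range in which the flat plasmon exists.
\end{remark}

\begin{example}[Grooves, ridges and wires]
Let $X_-=\{x_1<g(x_3)\}$ with any $g\in C_c^1(\R)\setminus\{0\}$. By Theorem \ref{T:omega} this deformation guides a mode at every frequency with $\eps_-<-\eps_+<0$, however shallow or narrow it is. For a groove of finite depth in gold, two modes with cut-off wavelengths of about $0.82\,\mu$m and $1.44\,\mu$m are computed in \cite{Moreno}, using measured (absorbing) permittivities. Theorem \ref{T:omega} shows that for a real permittivity the modes cannot all be cut off. Similarly, $n$ parallel, non-touching metal wires with arbitrary $C^1$ cross-sections guide at least $n$ modes with $k>k_{\rm sp}$, and at least $n+1$ if they are suspended above a substrate.
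\end{example}

\begin{example}[Periodic structures]
Let $X_-=\{x_1<g(x_2,x_3)\}$ be filled with a lossless Drude metal, where $g\in C^1(\R^2)$ is doubly periodic and not constant. Then at every non-zero point of the first Brillouin zone there is a bound surface wave strictly below the flat dispersion surface. If instead $g\not\equiv0$ is periodic in $x_2$ and vanishes for large $|x_3|$, then this single row of bumps or pits guides such a wave for every $k\in(0,\pi/\ell]$.
\end{example}

\section{Extremality of the Flat Interface}\label{S:comp}

In this section $k$ and $m$ are fixed, and only \eqref{E:BZ} and (A1) are assumed. We use the constants
\[
\theta:=\frac{k^2}{2k^2+m^2}<\frac12,\qquad s:=\sqrt\theta,\qquad c:=\sqrt{1-\theta},\qquad \mu_+:=\frac{ks}{c},\qquad \mu_-:=\frac{kc}{s}.
\]
They satisfy
\begin{equation}\label{E:const}
s^2m^2=(c^2-s^2)k^2,\qquad \mu_-^2=k^2+m^2,\qquad 0<\mu_+<\mu_-,\qquad \Lambda_\flat=\frac{m^2\theta}{1-\theta}.
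\end{equation}
The numbers $\mu_\pm$ are the decay rates of the flat plasmon in the two half-spaces.

\subsection{Reduction to a Bounded Operator}

We first pass to a volume integral formulation, as is usual when the permittivity serves as the spectral parameter, cf.\ \cite{BeSt,CDS}. Let
\[
R:=I-m^2(A+m^2)^{-1}=A(m^2-\Delta_k)^{-1},\qquad\text{with symbol}\quad R(\xi)=\frac{|\xi|^2I-\xi\xi^T}{|\xi|^2+m^2}.
\]
Then $0\le R\le I$, and $\ker R=\nabla_kH^1(X)$. We have the orthogonal decomposition
\begin{equation}\label{E:decomp}
L^2(X_+,\C^3)=\cV\oplus\nabla_kH^1_0(X_+),\qquad \cV:=\{P\in L^2(X_+,\C^3):\nabla_k\cdot P=0\text{ in }X_+\}.
\end{equation}
The self-adjoint operator $\chi R\chi$ vanishes on the second summand and hence leaves $\cV$ invariant. Let $T$ be its restriction to the infinite-dimensional space $\cV$, and let $\tau_1\le\tau_2\le\dots$ be the min-max values of $T$.

\begin{lemma}\label{L:dual}
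For all $j$ we have $\tau_j=\Lambda_j/(\Lambda_j+m^2)$. In particular, $\tau_j-\theta$ and $\Lambda_j-\Lambda_\flat$ have the same sign.
\end{lemma}
\begin{proof}
Equip $\cU$ with the Hilbert norm $(\|\nabla_k\times u\|^2+m^2\|u\|^2)^{1/2}$ and define $\iota:\cU\to\cV$ by $\iota u:=\chi u$. By \eqref{E:Lambda}, $(\Lambda_j+m^2)^{-1}$ is the $j$-th max-min value of $\iota^*\iota$. It is also that of $\iota\iota^*$, because these non-negative operators are unitarily equivalent on the orthogonal complements of their kernels.

For $P\in\cV$ the field $u:=(A+m^2)^{-1}P$ satisfies $m^2\nabla_k\cdot u=\nabla_k\cdot P$. Thus $u\in\cU$, and it follows that $u=\iota^*P$. Therefore $\iota\iota^*=m^{-2}(I-T)$, which gives $(\Lambda_j+m^2)^{-1}=m^{-2}(1-\tau_j)$.
\end{proof}

\begin{lemma}\label{L:flat}
If the structure is flat, then $T\ge\theta$.
\end{lemma}
\begin{proof}
Let $X_+=\{x_1>0\}$. We take the Fourier transform in $Y$ and rotate each tangential frequency $(\xi_2,\xi_3)$ to $(l,0)$, where $l\ge k$ by \eqref{E:BZ}. It then suffices to consider $P\in L^2(\R_+,\C^3)$ with $P_1'+\ri lP_2=0$. The third component decouples, and on it $R$ is a scalar multiplier bounded below by $k^2/(k^2+m^2)>\theta$. So let $P_3=0$.

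Then $P=(\ri lg,-g',0)^T$ on $\R_+$, where $g:=P_1/(\ri l)\in H^1(\R_+)$. Put $\nu:=\sqrt{l^2+m^2}$ and extend $g$ to $\R_-$ by $g(0)e^{\nu x_1}$. The Cauchy--Schwarz inequality in Fourier space gives
\[
\|P\|^4=|\langle P,\nabla_l\times(ge_3)\rangle|^2\le\langle RP,P\rangle\,\big(\|g'\|^2+\nu^2\|g\|^2\big).
\]
Since $\nu|g(0)|^2\le2\nu\|g\|_+\|g'\|_+\le l^2\|g\|_+^2+\nu^2l^{-2}\|g'\|_+^2$, we have
\[
\|g'\|^2+\nu^2\|g\|^2=\|g'\|_+^2+\nu^2\|g\|_+^2+\nu|g(0)|^2\le\frac{l^2+\nu^2}{l^2}\|P\|^2.
\]
Hence $\langle RP,P\rangle\ge l^2(2l^2+m^2)^{-1}\|P\|^2\ge\theta\|P\|^2$.
\end{proof}

\subsection{A Modified Gradient}

For a scalar function $\phi$ we define
\begin{equation}\label{E:Q}
Q\phi:=c\,(\pa_1\phi-\mu_+\phi)\begin{pmatrix}c\\-\ri s\\0\end{pmatrix}+\pa_2\phi\begin{pmatrix}\ri cs\\1\\0\end{pmatrix}+\pa_3\phi\begin{pmatrix}0\\0\\1\end{pmatrix}.
\end{equation}
Clearly $Qe^{\mu_+x_1}=0$. The symbol of $Q$ is $\ri q$, where
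\[
q=\big(c^2\xi_1+\ri cs\,\xi_2,\ \ \xi_2-c^2k-\ri cs\,\xi_1,\ \ \xi_3\big)^T.
\]
The next lemma is the central step. It is a statement on the whole of $X$ and does not involve the interface.

\begin{lemma}\label{L:Q}
\begin{enumerate}
\item[a)] The form $\langle Q\phi,\nabla_k\phi'\rangle$ on $H^1(X)$ is Hermitian, and
\[
s^2\|\nabla_k\phi\|^2\le\langle Q\phi,\nabla_k\phi\rangle\le2\|\nabla_k\phi\|^2.
\]
\item[b)] There is a $\delta=\delta(k,m)>0$ such that for all $\phi\in H^1(X)$
\[
\cG(\phi):=\langle(\theta-R)Q\phi,Q\phi\rangle\ge\delta\big(\|\pa_3\phi\|^2+\|\pa_2\phi\|_{H^{-1}(X)}^2\big).
\]
\item[c)] The third component of $(\theta-R)Q\phi$ has norm at most $2\|\pa_3\phi\|$.
\item[d)] Let $f\in L^2(\R)$ be a function of $x_1$ alone and $w:=(\pa_1-\mu_-)^{-1}(\pa_1-\mu_+)f\in L^2(\R)$. If the multipliers act through their symbols at $\zeta_2=\zeta_3=0$, then in the sense of distributions
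\[
(\theta-R)Qf=c^2s\,(w'+\mu_+w)\,(s,\ri c,0)^T.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
a) The symbol of the form is the real function
\[
p:=\xi\cdot q=c^2\xi_1^2+\xi_2^2+\xi_3^2-c^2k\xi_2.
\]
By \eqref{E:BZ} we have $k|\xi_2|\le\xi_2^2+\xi_3^2$. As $s<c$, this gives $s^2|\xi|^2\le p\le2|\xi|^2$.

b) Recall that $\xi_2=\zeta_2+k$ and $\xi_3=\zeta_3$. We set
\[
r:=\xi_2^2+\xi_3^2-k^2=\zeta_2^2+2k\zeta_2+\zeta_3^2\ge0,\qquad a:=c^2\xi_1^2+c^2r+s^2k^2,\qquad b:=s^2r-c^2k\zeta_2.
\]
By \eqref{E:const} we have $a=c^2|\xi|^2-s^2m^2$, and therefore
\begin{equation}\label{E:Rq}
(\theta-R(\xi))q=\frac{p\,\xi-a\,q}{|\xi|^2+m^2}.
\end{equation}
Using $c^2+s^2=1$, we find
\begin{align*}
p&=c^2\xi_1^2+s^2k^2+r-c^2k\zeta_2=a+b,\\
|q|^2&=c^2\xi_1^2+c^2s^2(k+\zeta_2)^2+(s^2k+\zeta_2)^2+\zeta_3^2\\
&=c^2\xi_1^2+s^2k^2+r-2c^2k\zeta_2+c^2s^2(r-\zeta_3^2)=a+2b-s^2(s^2r+c^2\zeta_3^2).
\end{align*}
Hence the symbol of $\cG$ is $F/(|\xi|^2+m^2)$, where
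\begin{equation}\label{E:identity}
F:=p^2-a|q|^2=b^2+a\,s^2\,(s^2r+c^2\zeta_3^2).
\end{equation}
All terms on the right are non-negative. Since $|\xi|^2+m^2=\xi_1^2+r+c^2k^2/s^2$, we have $a\ge s^4(|\xi|^2+m^2)$, and so
\[
F\ge c^2s^6\zeta_3^2\,(|\xi|^2+m^2).
\]
Since $a\ge c^2r$, we also have
\[
c^4k^2\zeta_2^2=(s^2r-b)^2\le2s^4r^2+2b^2\le2c^{-2}F.
\]
These two estimates prove b).

c) As $q_3=\xi_3$, the third component of $(\theta-R(\xi))q$ is $\xi_3\big(\theta+(p-|\xi|^2)/(|\xi|^2+m^2)\big)$. Its modulus is at most $2|\xi_3|$, because $0\le p\le2|\xi|^2$.

d) For $\zeta_2=\zeta_3=0$ we have
\[
p=a=c^2(\xi_1^2+\mu_+^2),\qquad |\xi|^2+m^2=\xi_1^2+\mu_-^2,\qquad \xi-q=s(\xi_1-\ri\mu_-)(s,\ri c,0)^T.
\]
By \eqref{E:Rq} the symbol of $(\theta-R)Q$ is
\[
\ri c^2s\,\frac{\xi_1^2+\mu_+^2}{\xi_1+\ri\mu_-}\,(s,\ri c,0)^T=c^2s\,\frac{(\ri\xi_1+\mu_+)(\ri\xi_1-\mu_+)}{\ri\xi_1-\mu_-}\,(s,\ri c,0)^T.\qedhere
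\]
\end{proof}

\subsection{The Test Fields}

Let $K_1,\dots,K_J$ be as in Theorem \ref{T:main}, and let $d_0>0$ be smaller than their mutual distances. For $\alpha\in\C^J$ put
\[
\psi_\alpha(x):=e^{\mu_+x_1}\sum_{j=1}^J\alpha_j\max\{0,\,1-\operatorname{dist}(x,K_j)/d_0\}.
\]
This function equals $\alpha_je^{\mu_+x_1}$ on $K_j$, vanishes for $x_1>h+d_0$, and satisfies $|\psi_\alpha|+|\nabla\psi_\alpha|\le C|\alpha|e^{\mu_+x_1}$.

In case (W) it need not be square integrable in $x_3$, and we use a slowly varying cut-off, as in \cite{GJ}. Fix a real $\beta\in C_c^\infty(\R)$ with $\beta=1$ on $[-1,1]$. For $n\in\N$ let $\beta_n:=\beta(x_3/n)$ in case (W), and $\beta_n:=1$ in case (S). By Lemma \ref{L:Q}\,a) there is a unique
\begin{equation}\label{E:Dir}
\phi_{n,\alpha}\in\beta_n\psi_\alpha+H_0^1(X_+)\quad\text{with}\quad\langle Q\phi_{n,\alpha},\nabla_kv\rangle=0\quad\forall v\in H^1_0(X_+).
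\end{equation}
Our test fields are
\[
P_{n,\alpha}:=\chi\,Q\phi_{n,\alpha}.
\]
They depend linearly on $\alpha$, and they lie in $\cV$ by \eqref{E:decomp} and \eqref{E:Dir}.

\begin{lemma}\label{L:test}
There is a constant $C$, independent of $n$ and $\alpha$, such that $\phi=\phi_{n,\alpha}$ and $P=P_{n,\alpha}$ satisfy
\begin{gather}
\|\phi\|_{H^1(X)}^2\le Cn|\alpha|^2,\qquad \|Q\phi-P\|^2\le Cn^{-1}|\alpha|^2,\label{E:test1}\\
\langle(\theta-T)P,P\rangle\ge\tfrac12\cG(\phi)-Cn^{-1}|\alpha|^2.\label{E:test2}
\end{gather}
Moreover, $\|P\|\ge C^{-1}|\alpha|$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
With respect to the inner product in Lemma \ref{L:Q}\,a), $\phi$ is an orthogonal projection of $\beta_n\psi_\alpha$. This gives the first estimate. On $K_j$ we have $\phi=\alpha_j\beta_ne^{\mu_+x_1}$. Hence \eqref{E:Q} yields
\[
Q\phi=P+\varrho\,e_3,\qquad \varrho:=(1-\chi)\psi_\alpha\,\pa_3\beta_n,\qquad \|\varrho\|^2\le Cn^{-1}|\alpha|^2.
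\]
By Lemma \ref{L:Q}\,c) and b),
\[
\langle(\theta-R)P,P\rangle\ge\cG(\phi)-4\|\pa_3\phi\|\,\|\varrho\|-\|\varrho\|^2\ge\tfrac12\cG(\phi)-(1+8\delta^{-1})\|\varrho\|^2,
\]
which is \eqref{E:test2}. Finally, fix a ball in each $K_j$. For large $n$ we have $\beta_n=1$ on these balls, so that $\|\phi\|\ge C^{-1}|\alpha|$. Lemma \ref{L:Q}\,a) gives $\|Q\phi\|\ge s^2\|\nabla_k\phi\|\ge s^2k\|\phi\|$, and the last claim follows from \eqref{E:test1}.
\end{proof}

\subsection{The Case of Equality}

Let $\cN\subset\cV$ be the spectral subspace of $T$ for the interval $[0,\theta)$. Let $I_\pm\subset\R$ be the projections of $X_\pm$ onto the $x_1$-axis. These sets are open, and $\R\setminus(I_+\cup I_-)$ has measure zero because $\Gamma$ has.

\begin{lemma}\label{L:rigid}
Suppose that there are unit vectors $\alpha^{(n)}\in\C^J$ with $P_{n,\alpha^{(n)}}\perp\cN$ for all $n$. Then $I_+\cap I_-=\emptyset$, $X_-=I_-\times Y$, and $I_-$ is unbounded below. Moreover, all components of any accumulation point $\alpha$ of $(\alpha^{(n)})$ are non-zero.
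\end{lemma}
\begin{proof}
We write $\phi_n$ and $P_n$ for the functions associated with $n$ and $\alpha^{(n)}$, and pass to a subsequence along which $\alpha^{(n)}\to\alpha$. On $\cN^\perp$ we have $0\le T-\theta\le I$. Hence \eqref{E:test2} gives
\begin{equation}\label{E:small}
\|(T-\theta)P_n\|^2+\tfrac12\cG(\phi_n)\le\langle(T-\theta)P_n,P_n\rangle+\tfrac12\cG(\phi_n)\le Cn^{-1}.
\end{equation}

\textit{Step 1: The limit depends only on $x_1$.} In case (S) the sequence $(\phi_n)$ converges in $H^1(X)$, since $\beta_n=1$. In case (W) we have $\|\pa_3\phi_n\|^2\le Cn^{-1}$ by \eqref{E:small} and Lemma \ref{L:Q}\,b). Together with \eqref{E:test1} this gives
\[
\sup_{x_3\in\R}\|\phi_n(\cdot,x_3)\|_{L^2}^2\le2\|\phi_n\|\,\|\pa_3\phi_n\|\le C.
\]
So a subsequence converges weakly-$*$ in $L^\infty(\R_{x_3};L^2)$. In both cases $\pa_2\phi_n$ and $\pa_3\phi_n$ tend to zero as distributions, again by Lemma \ref{L:Q}\,b). The limit is therefore a function $f\in L^2(\R)$ of $x_1$ alone. It equals $\alpha_je^{\mu_+x_1}$ on the projection of $K_j$, and in particular $f\ne0$.

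We also have $f\in H^1_{\rm loc}(\R)$. Indeed, $v_n:=\phi_n-\beta_n\psi_{\alpha^{(n)}}\in H^1_0(X_+)$ is bounded in $L^2_{\rm loc}(X)$, and $\beta_n\psi_{\alpha^{(n)}}$ is bounded in $H^1_{\rm loc}(X)$. For a real $\eta\in C_c^\infty(X)$ we take $v=\eta^2v_n$ in \eqref{E:Dir} and move one factor $\eta$ to the other side. Lemma \ref{L:Q}\,a) then gives the Caccioppoli estimate
\[
s^2\|\nabla_k(\eta v_n)\|^2\le C_\eta\big(1+\|\nabla_k(\eta v_n)\|\big).
\]
Hence $(\phi_n)$ is bounded in $H^1_{\rm loc}(X)$.

\textit{Step 2: The limit equation.} By \eqref{E:small} and \eqref{E:test1} we have $\|(\theta-R)Q\phi_n\|_+\to0$. On the other hand,
\[
(\theta-R)Q\phi_n=\theta Q\phi_n-AQ(m^2-\Delta_k)^{-1}\phi_n\ \longrightarrow\ (\theta-R)Qf
\]
as distributions on $X$. This is clear in case (S). In case (W) the operator $(m^2-\Delta_k)^{-1}$ is a convolution in $x_3$ with an operator-valued kernel of norm at most $e^{-m|x_3|}/(2m)$. It is therefore weakly-$*$ continuous on $L^\infty(\R_{x_3};L^2)$, and it maps $f$ to $(\mu_-^2-\pa_1^2)^{-1}f$. We conclude that $(\theta-R)Qf=0$ in $X_+$.

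Let $w$ be as in Lemma \ref{L:Q}\,d), i.e.
\[
w=f+(\mu_--\mu_+)(\pa_1-\mu_-)^{-1}f\in L^2(\R)\cap H^1_{\rm loc}(\R).
\]
That lemma and the relation $w'-\mu_-w=f'-\mu_+f$ show that
\begin{equation}\label{E:ode}
w'=-\mu_+w\ \text{ on }I_+,\qquad w'=\mu_-w\ \text{ on }I_-.
\end{equation}

\textit{Step 3: The geometry.} Since $f\ne0$, also $w\ne0$. By \eqref{E:ode}, $w$ solves a linear first order equation with a bounded real coefficient almost everywhere on $\R$. Hence $w$ has no zeros and has a constant argument. Now \eqref{E:ode} forces $I_+\cap I_-=\emptyset$. The open set $I_-\times Y$ is thus disjoint from $X_+$, hence also from $\Gamma=\pa X_+$, and so it equals $X_-$. If $I_-$ were bounded below, $w$ would be a non-zero multiple of $e^{-\mu_+x_1}$ near $-\infty$, contradicting $w\in L^2(\R)$.

Finally, solving for $f$ gives
\[
f(x_1)=w(x_1)+(\mu_--\mu_+)\int_{x_1}^\infty e^{\mu_+(x_1-t)}w(t)\,{\rm d}t.
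\]
As $\mu_->\mu_+$ and $w$ has a constant argument, $f$ has no zeros. Hence $\alpha_j\ne0$ for all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

By Lemma \ref{L:dual} it suffices to compare $\tau_j$ with $\theta$.

\textbf{Inequality.} By Lemma \ref{L:test}, for large $n$ the space $\{P_{n,\alpha}:\alpha\in\C^J\}\subset\cV$ has dimension $J$. Since $\cG\ge0$, the Rayleigh quotient of $T$ is at most $\theta+Cn^{-1}$ on it. Letting $n\to\infty$, we get $\tau_J\le\theta$.

\textbf{Strictness.} Suppose that $\tau_J=\theta$. The Rayleigh quotient is strictly less than $\theta$ on $\cN\setminus\{0\}$, and it attains its maximum on each finite-dimensional subspace. Hence $\dim\cN\le J-1$. For each $n$ we can therefore choose a unit vector $\alpha^{(n)}$ with $P_{n,\alpha^{(n)}}\perp\cN$. By Lemma \ref{L:rigid} the structure is layered.

\textbf{Rigidity.} For a flat structure $\tau_1=\theta$ follows from the inequality and Lemma \ref{L:flat}. Conversely, let $\tau_1=\theta$. Then $\cN=\{0\}$, so Lemma \ref{L:rigid} applies to every admissible decomposition of $X_-$ and every choice of unit vectors. Taking $J=1$, we see that $X_-=I_-\times Y$, where $I_-$ is unbounded below and disjoint from $I_+$.

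Let $h_0:=\sup I_-$ and suppose that some $t\in I_+$ satisfies $t<h_0$. As $I_+$ is open, the non-empty sets $X_-\cap\{x_1<t\}$ and $X_-\cap\{x_1>t\}$ have a positive distance. For this decomposition, the choice $\alpha^{(n)}=(1,0)$ contradicts the last statement of Lemma \ref{L:rigid}. Hence $\{x_1<h_0\}$ is disjoint from $\overline{X_+}$, i.e.\ $X_-=\{x_1<h_0\}$. \qed

\section{Eigenvalues of $\cL_k$}\label{S:evals}

In this section we assume (A2) in addition.

\subsection{The Essential Spectrum and the Kernel of $T$}

The following estimate is obtained by localization. Near the interface we use the reflection argument of the T-coercivity method \cite{BCC12}.

\begin{proposition}\label{P:ess}
Let $m>0$.
\begin{enumerate}
\item[a)] The essential spectrum of $T$ is bounded below by $\min\{\theta,(1+\kappa)^{-1}\}$.
\item[b)] For a straight waveguide, $\liminf_{k\to\infty}\tau_1(k,m)\ge(1+\kappa)^{-1}$.
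\end{enumerate}
\end{proposition}
\begin{proof}
We prove both parts together. Let $P_n\in\cV$ be unit vectors. For a) we keep $k$ fixed and assume $P_n\rightharpoonup0$. For b) we let $k=k_n\to\infty$, so that $\cV$, $R$ and $\theta$ depend on $n$, and $\theta\to1/2\ge(1+\kappa)^{-1}$. Fix $M>M_\Gamma$ and put $\kappa':=(M+\sqrt{1+M^2})^2$. It suffices to show that
\begin{equation}\label{E:goal}
\langle RP_n,P_n\rangle\ge\min\{\theta,(1+\kappa')^{-1}\}-o(1).
\end{equation}

Let $X_-=X_-^0$ outside the compact set $\mathcal K$. We cover $\mathcal K$ by bounded open sets $O_1,\dots,O_N$, each of which lies in $X_+$, or lies in $X_-$, or has the form $\{|y'|<\rho,\ |y_d-g(y')|<\rho\}$ in a chart from (A2) with Lipschitz constant at most $M$. Choose real smooth functions $\eta_0,\dots,\eta_N$ with $\sum_i\eta_i^2=1$, such that $\eta_i\in C_c^\infty(O_i)$ for $i\ge1$, $\eta_0=0$ near $\mathcal K$, and $\eta_0=1$ outside a compact set.

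For every $\eta\in C_c^\infty(X)$ we have
\begin{equation}\label{E:o1}
\big\||\xi|^{-1}\widehat{\eta P_n}\big\|\to0,\qquad \|[R,\eta]P_n\|\to0.
\end{equation}
Indeed, with $S:=(m^2-\Delta_k)^{-1}$ we can write $[R,\eta]=[A,\eta]S+R[\Delta_k,\eta]S$. The commutators on the right are of first order in $\nabla_k$ and have compactly supported coefficients. So in case a) both operators in \eqref{E:o1} are compact by Rellich's theorem. In case b) their norms are $O(1/k_n)$, because $|\xi|\ge k_n$. It follows that
\begin{equation}\label{E:IMS}
\langle RP_n,P_n\rangle=\sum_{i=0}^N\langle R\eta_iP_n,\eta_iP_n\rangle+o(1).
\end{equation}
Moreover, since $P_n\in\cV$, we have uniformly for all $v\in H^1(X)$ with $\eta_iv\in H^1_0(X_+)$
\begin{equation}\label{E:almost}
|\langle\eta_iP_n,\nabla_kv\rangle|=|\langle P_n,v\nabla\eta_i\rangle|\le o(1)\,\|\nabla_kv\|.
\end{equation}

\textit{The term $i=0$.} Let $X_+^0:=X\setminus\overline{X_-^0}$. The field $\eta_0P_n$ vanishes on $X_-^0$, and \eqref{E:almost} applies to all $v\in H^1_0(X_+^0)$. So $\eta_0P_n$ is at distance $o(1)$ from the space $\cV$ associated with $X_+^0$. On that space the form of $R$ is bounded below by $\theta$. For $X_-^0=\{x_1<0\}$ this is Lemma \ref{L:flat}. For $X_-^0=\emptyset$ it holds because $R\ge k^2/(k^2+m^2)$ on divergence free fields. Hence
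\[
\langle R\eta_0P_n,\eta_0P_n\rangle\ge\theta\|\eta_0P_n\|^2-o(1).
\]

\textit{The terms $i\ge1$.} Put $Z:=\eta_iP_n$ and let $\nabla_k\varphi$ be the orthogonal projection of $Z$ onto $\nabla_kH^1(X)$. By \eqref{E:o1} and the form of $R(\xi)$,
\begin{equation}\label{E:RZ}
\|\varphi\|=o(1),\qquad \langle RZ,Z\rangle=\|Z\|^2-\|\nabla_k\varphi\|^2-o(1).
\end{equation}
Since $Z$ vanishes on $X_-$, we also have
\begin{equation}\label{E:plus}
\|\nabla_k\varphi\|^2=\langle Z,\nabla_k\varphi\rangle\le\|Z\|\,\|\nabla_k\varphi\|_+.
\end{equation}
If $O_i\subset X_-$, then $Z=0$. If $O_i\subset X_+$, then \eqref{E:almost} with $v=\varphi$ gives $\|\nabla_k\varphi\|=o(1)$.

In the remaining case let $\Phi(y):=(y',2g(y')-y_d)$. This map exchanges $O_i\cap X_+$ and $O_i\cap X_-$, fixes $\Gamma\cap O_i$, preserves the measure, and its Jacobian matrix has norm at most $\sqrt{\kappa'}$. Let $\tilde\varphi:=\tilde\eta\varphi$, where $\tilde\eta\in C_c^\infty(O_i,[0,1])$ equals $1$ near the support of $\eta_i$. Then $v:=\chi(\tilde\varphi-\tilde\varphi\circ\Phi)$ belongs to $H^1_0(X_+)$, and $\|\nabla_kv\|$ is bounded. Hence \eqref{E:almost} gives
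\begin{equation}\label{E:minus}
\|\nabla_k\varphi\|^2=\langle Z,\nabla_k(\tilde\varphi\circ\Phi)\rangle+o(1)\le\sqrt{\kappa'}\,\|Z\|\,\|\nabla_k\varphi\|_-+o(1).
\end{equation}
Here we have used $\|\varphi\|=o(1)$. In case a) this allows us to replace $\nabla_k$ by $\nabla$. In case b) we use instead that $|\nabla_k\tilde\varphi|^2=|\nabla\tilde\varphi|^2+k^2|\tilde\varphi|^2$ for functions independent of $x_2$.

Squaring and adding \eqref{E:plus} and \eqref{E:minus}, the latter divided by $\sqrt{\kappa'}$, we get
\[
(1+1/\kappa')\|\nabla_k\varphi\|^4\le\|Z\|^2\|\nabla_k\varphi\|^2+o(1).
\]
Thus $\|\nabla_k\varphi\|^2\le\kappa'(1+\kappa')^{-1}\|Z\|^2+o(1)$. By \eqref{E:RZ} we obtain $\langle RZ,Z\rangle\ge(1+\kappa')^{-1}\|Z\|^2-o(1)$ for every $i\ge1$. Inserting these bounds into \eqref{E:IMS} proves \eqref{E:goal}.
\end{proof}

\begin{lemma}\label{L:Lambda}
\begin{enumerate}
\item[a)] $\Lambda_j(k,m)>0$ for $j>J-J_c$.
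\item[b)] $\Lambda_j(k,m)$ is continuous and non-decreasing in $m>0$. For a straight waveguide it is also continuous in $k>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) If $P\in\ker T$, then $\langle RP,P\rangle=0$, so $P=\nabla_k\varphi$ with a unique $\varphi\in H^1(X)$. As $\nabla_k\varphi=0$ on $X_-$, the restriction $\varphi|_{X_-}$ lies in a space of dimension at most $J-J_c$. If this restriction vanishes, then $\varphi\in H^1_0(X_+)$, because $\Gamma$ is Lipschitz, and $P=0$ by \eqref{E:decomp}. Hence $\dim\ker T\le J-J_c$. By Proposition \ref{P:ess}\,a), zero is not in the essential spectrum of $T$. Therefore $\tau_j>0$ for $j>J-J_c$.

b) The monotonicity is clear from \eqref{E:Lambda}. The operator $R$ depends continuously on $(k,m)$ in the operator norm, which gives the continuity in $m$. For a straight waveguide, the map $\nabla_k:H^1_0(X_+)\to L^2(X_+,\C^3)$ is bounded below and norm continuous in $k>0$. Hence the orthogonal projection $\pi_k$ onto its range is norm continuous. Since $T\le I$, the $\tau_j$ are the min-max values of $\chi R\chi+\pi_k=T\oplus I$ on the fixed space $L^2(X_+,\C^3)$. So they are continuous in $k$.
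\end{proof}

\subsection{Discrete Spectrum of $\cL_k$}

We use the following stability result \cite[Ch.~IV, \S5, in particular Theorem 5.31]{Kato}. If $B_0$ is a bounded Fredholm operator and $B_1$ is bounded, then for all sufficiently small $z\ne0$ the operator $B_0+zB_1$ is Fredholm with the same index, and the dimension of its kernel does not depend on $z$.

\begin{lemma}\label{L:disc}
Let $W_-(\omega)=-m^2$ and $0<W_+(\omega)<\min\{\Lambda_\flat(k,m),m^2/\kappa\}$. Then $A-W:D(A)\to L^2(X,\C^3)$ is Fredholm with index zero. If $W_+(\omega)=\Lambda_j(k,m)$ for some $j$, then $\omega\in\sigma_d(\cL_k)$, and its multiplicity is the number of such indices $j$.
\end{lemma}
\begin{proof}
Let $t:=W_+/(W_++m^2)$, so that $0<t<\min\{\theta,(1+\kappa)^{-1}\}$. We factorize
\[
A-W=\big(I-(W_++m^2)\chi(A+m^2)^{-1}\big)(A+m^2).
\]
The second factor is bijective. With respect to $L^2(X_+)\oplus L^2(X_-)$ the first one is triangular, with diagonal entries $(1-t)^{-1}(\chi R\chi-t)$ and $I$. By Proposition \ref{P:ess}\,a), the operator $\chi R\chi-t=(T-t)\oplus(-t)$ is Fredholm with index zero. By the min-max principle and Lemma \ref{L:dual}, the dimension of its kernel is the number of $j$ with $\Lambda_j=W_+$. The same therefore holds for $A-W$.

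If $\lambda\ne0$, $u\in D(A)$ and $(A-\lambda W)u\in\cR_k$, then taking the divergence shows that $u\in\cD_{k,\omega}$. So $L_k(\omega;\lambda)$ has the same kernel as $A-\lambda W$, and it is boundedly invertible whenever $A-\lambda W$ is.

Any non-zero $u\in\ker(A-\lambda W)$ with $\lambda\neq0$ satisfies $\nabla_k\times u\ne0$, since $W_\pm\neq0$. If $u$ and $u'$ belong to different real values $\lambda$ and $\lambda'$, then
\[
\langle\nabla_k\times u,\nabla_k\times u'\rangle=\lambda\langle Wu,u'\rangle=\lambda'\langle Wu,u'\rangle,
\]
so their curls are orthogonal. By separability the kernel is non-trivial for at most countably many real $\lambda$. The stability result now shows that $A-\lambda W$ is bijective for all $\lambda\ne1$ close to $1$.

Finally, suppose that $(A-W)u_1=Wu_0$ with $u_0\in\ker(A-W)$. Then $\|\nabla_k\times u_0\|^2=\langle Wu_0,u_0\rangle=\langle u_1,(A-W)u_0\rangle=0$, and hence $u_0=0$. There are thus no Jordan chains, and the algebraic multiplicity is finite.
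\end{proof}

\subsection{Proof of Theorem \ref{T:k}}

If the structure is not layered, let $j\in\{J-J_c+1,\dots,J\}$. If it is layered but not flat, then $J_c=J$, and we let $j=1$. By Theorem \ref{T:main} and Lemma \ref{L:Lambda}\,a),
\begin{equation}\label{E:between}
0<\Lambda_j(k,m)<\Lambda_\flat(k,m)\qquad\text{for all }m>0.
\end{equation}
Put $m(\omega):=\sqrt{-W_-(\omega)}$ and consider the continuous function $\omega\mapsto W_+(\omega)-\Lambda_j(k,m(\omega))$ on $(0,\omega_k]$. It is positive at $\omega_k$, where $W_+=\Lambda_\flat$. It is negative near $0$, because there $W_+$ tends to zero, while $m(\omega)$ stays bounded away from zero by \eqref{E:media} and $\Lambda_j$ is positive and non-decreasing in $m$. Hence it has a zero $\omega^{(j)}\in(0,\omega_k)$.

By \eqref{E:between} and \eqref{E:media}, Lemma \ref{L:disc} applies at $\omega^{(j)}$, so $\omega^{(j)}\in\sigma_d(\cL_k)$. If several of these zeros coincide, the same lemma shows that the multiplicity is at least their number. \qed

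\subsection{Proof of Theorem \ref{T:omega}}

Let $m:=\sqrt{-W_-(\omega)}$, so that $W_+=\Lambda_\flat(k_{\rm sp},m)$ and $W_+<m^2/\kappa$. A layered waveguide satisfying (A2) has $X_-=X_-^0$ and is therefore flat. Hence our structure is not layered, and Theorem \ref{T:main} gives
\[
\Lambda_j(k_{\rm sp},m)<W_+,\qquad j=1,\dots,J.
\]
On the other hand, Proposition \ref{P:ess}\,b) and Lemma \ref{L:dual} give
\[
\liminf_{k\to\infty}\Lambda_j(k,m)\ge m^2/\kappa>W_+.
\]
By Lemma \ref{L:Lambda}\,b) there are $k_j>k_{\rm sp}$ with $\Lambda_j(k_j,m)=W_+$. Since $\Lambda_\flat$ is strictly increasing in $k$, we have $W_+<\Lambda_\flat(k_j,m)$. Lemma \ref{L:disc} now yields all the assertions. \qed

\subsection{Proof of Corollary \ref{C:Drude}}

For $\gamma=0$ equation \eqref{E:flat} reads
\[
\frac1{k^2}=\frac1{\eps_+\omega^2}-\frac1{c_D-\omega^2}.
\]
On the given interval the right hand side decreases strictly from $+\infty$ to $0$, and $\eps_-<-\eps_+$. Moreover, $W_+\to0$ and $W_-\to-c_D$ as $\omega\to0$. Since $\kappa=1$, Theorem \ref{T:k} applies.

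Let $\omega_*$ be one of the eigenvalues constructed in its proof. Consider $B(\omega,\gamma):=A-W$ as a bounded operator from $D(A)$ to $L^2(X,\C^3)$. Near $(\omega_*,0)$ it is norm continuous, holomorphic in $\omega$, and Fredholm with index zero by Lemma \ref{L:disc}. For $\gamma=0$ it is affine in $\omega^2$, and
\[
\operatorname{Im}\langle B(\omega,0)u,u\rangle=-\operatorname{Im}(\omega^2)\,\big(\eps_+\|u\|_+^2+\|u\|_-^2\big).
\]
So it is injective for $\omega^2\notin\R$. By the stability result, $B(\omega,0)$ is invertible on the boundary of every sufficiently small closed disc centred at $\omega_*$.

Suppose that such a disc contains no eigenvalue for a sequence $\gamma_n\to0$. Then $B(\cdot,\gamma_n)^{-1}$ is holomorphic on the disc and, for large $n$, uniformly bounded on its boundary. By the maximum principle $B(\omega_*,\gamma_n)^{-1}$ is bounded. This makes $B(\omega_*,0)$ injective, a contradiction. \qed

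\section{Conclusion}\label{S:concl}

The dispersion relation of the flat plasmon is a sharp bound for all periodic or translation invariant metal structures contained in a half-space, and only the plane attains it in the lowest min-max value. The existence of plasmons on non-flat periodic surfaces, and the absence of a cut-off for grooves, ridges and wires, are consequences of this fact. The proof rests on the algebraic identity \eqref{E:identity}, in which the shape does not appear.

Three questions are left open. First, our comparison needs real permittivities, and absorption is treated only as a small perturbation. We do not know whether a guided mode survives an arbitrary amount of damping. Second, the strict inequality is obtained by compactness and gives no explicit lower bound for $k_j-k_{\rm sp}$ in terms of the shape. Third, for an interface with corners and $-\kappa\eps_+\le\eps_-<-\eps_+$, Theorem \ref{T:main} still applies, but our argument does not decide whether the spectrum below the flat plasmon consists of eigenvalues or is essential spectrum generated by the corners.

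\begin{thebibliography}{99}

\bibitem{ARYZ} H.~Ammari, M.~Ruiz, S.~Yu, and H.~Zhang. Mathematical analysis of plasmonic resonances for nanoparticles: the full Maxwell equations. \emph{J. Differential Equations}, 261:3615--3669, 2016.

\bibitem{BB} A.~Bamberger and A.-S.~Bonnet. Mathematical analysis of the guided modes of an optical fiber. \emph{SIAM J. Math. Anal.}, 21:1487--1510, 1990.

\bibitem{BPKS} W.~L.~Barnes, T.~W.~Preist, S.~C.~Kitson, and J.~R.~Sambles. Physical origin of photonic energy gaps in the propagation of surface plasmons on gratings. \emph{Phys. Rev. B}, 54:6227, 1996.

\bibitem{BeSt} D.~J.~Bergman and D.~Stroud. Theory of resonances in the electromagnetic scattering by macroscopic bodies. \emph{Phys. Rev. B}, 22:3527, 1980.

\bibitem{BCC12} A.-S.~Bonnet-Ben~Dhia, L.~Chesnel, and P.~Ciarlet~Jr. T-coercivity for scalar interface problems between dielectrics and metamaterials. \emph{ESAIM Math. Model. Numer. Anal.}, 46:1363--1387, 2012.

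\bibitem{BCC14} A.-S.~Bonnet-Ben~Dhia, L.~Chesnel, and P.~Ciarlet~Jr. T-coercivity for the Maxwell problem with sign-changing coefficients. \emph{Comm. Partial Differential Equations}, 39:1007--1031, 2014.

\bibitem{BCF} A.-S.~Bonnet-Ben~Dhia, L.~Chesnel, and S.~Fliss. Trapped modes in electromagnetic waveguides. arXiv:2512.17763, 2025.

\bibitem{BS} A.-S.~Bonnet-Bendhia and F.~Starling. Guided waves by electromagnetic gratings and non-uniqueness examples for the diffraction problem. \emph{Math. Methods Appl. Sci.}, 17:305--338, 1994.

\bibitem{BK} F.~B\"onsel and F.~K.~Kunst. Birefringent curvature control of surface plasmons and collective emission. arXiv:2603.27702, 2026.

\bibitem{BCOZ} P.~Briet, M.~Cassier, T.~Ourmi\`eres-Bonafos, and M.~Zaccaron. Geometric spectral properties of electromagnetic waveguides. arXiv:2508.13591, 2025.

\bibitem{BDPW} M.~Brown, T.~Dohnal, M.~Plum, and I.~Wood. Spectrum of the Maxwell equations for a flat interface between homogeneous dispersive media. arXiv:2206.02037, 2022.

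\bibitem{CHJ} M.~Cassier, C.~Hazard, and P.~Joly. Spectral theory for Maxwell's equations at the interface of a metamaterial. Part I: Generalized Fourier transform. \emph{Comm. Partial Differential Equations}, 42:1707--1748, 2017.

\bibitem{CJ} M.~Cassier and P.~Joly. An operator approach to the analysis of electromagnetic wave propagation in dispersive media. Part 2: transmission problems. arXiv:2504.00235, 2025.

\bibitem{CDS} M.~Costabel, E.~Darrigrand, and H.~Sakly. The essential spectrum of the volume integral operator in electromagnetic scattering by a homogeneous body. \emph{C. R. Math. Acad. Sci. Paris}, 350:193--197, 2012.

\bibitem{DVL} G.~Della~Valle and S.~Longhi. Geometric potential for plasmon polaritons on curved surfaces. \emph{J. Phys. B}, 43:051002, 2010.

\bibitem{DPSW} T.~Dohnal, M.~Plum, K.~M.~Schmidt, and I.~Wood. Spectrum of the Maxwell equations for a flat interface between non-homogeneous dispersive media in 2D and 3D. arXiv:2606.04224, 2026.

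\bibitem{EI} P.~Exner and T.~Ichinose. Geometrically induced spectrum in curved leaky wires. \emph{J. Phys. A}, 34:1439--1450, 2001.

\bibitem{FM} F.~Ferraresso and M.~Marletta. Spectral properties of the inhomogeneous Drude--Lorentz model with dissipation. arXiv:2206.07644, 2022.

\bibitem{GJ} J.~Goldstone and R.~L.~Jaffe. Bound states in twisting tubes. \emph{Phys. Rev. B}, 45:14100, 1992.

\bibitem{Grieser} D.~Grieser. The plasmonic eigenvalue problem. \emph{Rev. Math. Phys.}, 26:1450005, 2014.

\bibitem{HP} C.~Hazard and S.~Paolantoni. Spectral analysis of polygonal cavities containing a negative-index material. \emph{Ann. H. Lebesgue}, 3:1161--1193, 2020.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, Berlin, 1995.

\bibitem{KM} M.~Kretschmann and A.~A.~Maradudin. Band structures of two-dimensional surface-plasmon polaritonic crystals. \emph{Phys. Rev. B}, 66:245408, 2002.

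\bibitem{LAJ} K.~K.~Lee, Y.~Avniel, and S.~G.~Johnson. Rigorous sufficient conditions for index-guided modes in microstructured dielectric waveguides. \emph{Opt. Express}, 16:9261, 2008. arXiv:0803.2850.

\bibitem{Moreno} E.~Moreno, F.~J.~Garc\'ia-Vidal, S.~G.~Rodrigo, L.~Mart\'in-Moreno, and S.~I.~Bozhevolnyi. Channel plasmon-polaritons: modal shape, dispersion, and losses. \emph{Opt. Lett.}, 31:3447, 2006. arXiv:physics/0609158.

\bibitem{NS} H.-M.~Nguyen and S.~Sil. Limiting absorption principle and well-posedness for the time-harmonic Maxwell equations with anisotropic sign-changing coefficients. \emph{Comm. Math. Phys.}, 379:145--176, 2020.

\bibitem{NM} I.~V.~Novikov and A.~A.~Maradudin. Channel polaritons. \emph{Phys. Rev. B}, 66:035403, 2002.

\end{thebibliography}
\end{document}
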